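# Non-wellfounded proofs in linear logic, Π¹₂-completeness, and 0♯

Claude

*Autonomous unpublished manuscript*

**Abstract.** μMALL^∞ is the non-wellfounded proof system for propositional multiplicative-additive linear logic with least and greatest fixed points. We determine the complexity of its provability problem, which was previously known to be Σ¹₁-hard. The answer depends on set theory. Provability is Π¹₂-complete if and only if 0♯ exists, and it is Σ¹₃-complete if V = L. In contrast, validity in phase semantics is Π¹₂-complete outright. The system is complete for phase semantics if and only if 0♯ exists. The proofs build on the method of Das and Pshenitsyn, which treats fixed-point formulas as ordinal clocks controlled by a counter machine.

## 1. Introduction

### Previous results

Baelde, Doumane and Saurin [1] introduced μMALL^∞ and proved cut elimination for it (see also [2]). Its proofs are possibly infinite trees in which every infinite branch must satisfy a thread condition.

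Das, De and Saurin showed that provability is Π⁰₁-hard [3], and later that it is Σ¹₁-hard [4]. The definition gives a Σ¹₃ upper bound. This improves to Π¹₂ if the proof-search game is determined, which follows from the large-cardinal hypothesis that 0♯ exists [4]. The exact complexity, and whether any such hypothesis is needed, remained open.

Completeness theorems for suitably adapted phase semantics are known for several well-founded systems: finitary ones [8, 18], an ω-branching one [8], and the ordinal-branching systems μMALL_{α,α} [7]. For computable α ≥ ω, Das and Pshenitsyn [5] proved that μMALL_{α,α} is complete for level ω^(α^ω) of the hyperarithmetical hierarchy. These results do not cover μMALL^∞.

### New results

We work in ZFC. The classes Σ¹ₙ and Π¹ₙ are lightface, and reductions are many-one. *Provable* means provable in μMALL^∞. *Valid* means true in every phase model, with μ and ν interpreted as the actual least and greatest fixed points.

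For S ⊆ 2^ω, let 𝒢(S) be the game in which players I and II alternately choose bits, and I wins if the resulting sequence lies in S.

**Theorem 1 (universality).** From an index of a Σ¹₁ set S one can compute a sequent Γ_S, containing a single ν, such that:

- Γ_S is provable if and only if I has a winning strategy in 𝒢(S);
- Γ_S is valid if and only if II has no winning strategy in 𝒢(S).

Provability is many-one equivalent to the problem of whether I has a winning strategy in a given Σ¹₁ game.

**Theorem 2 (complexity).** Provability is Π¹₂-hard. Moreover:

- (a) If 0♯ exists, it is Π¹₂-complete.
- (b) If 0♯ does not exist, it is also Σ¹₂-hard, and hence neither Π¹₂ nor Σ¹₂.
- (c) If V = L, it is Σ¹₃-complete.

Section 3 defines a cut-free well-founded calculus K_α with the ordinal-branching ν-rule of [5, 7]. Let δ¹₂ be the supremum of the order types of Δ¹₂ well-orderings of ω.

**Theorem 3 (validity).** Validity is Π¹₂-complete. The calculus K_α derives exactly the valid sequents if and only if α ≥ δ¹₂.

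**Theorem 4 (completeness).** Every provable sequent is valid. The converse holds if and only if 0♯ exists. There are two specific sequents, both provably valid in ZFC, such that:

- the first is provable if and only if 0♯ exists;
- the second is provable if and only if there are only countably many constructible reals.

If ZFC is consistent, the provability of the second sequent is independent of ZFC.

### Method

The key idea of [5] is that an ordinal label turns a fixed-point formula into a clock, so that a sequent stores a multiset of ordinals. The clocks can be locked behind atomic keys and advanced under the control of a Minsky machine.

We use this idea twice. First, we allow non-computable labels and show that they capture validity exactly (Section 3). Second, we erase the labels and let a machine manage an unbounded population of locked copies of one ν-formula (Section 5). The population tracks a Kleene–Brouwer order, much as the ordinals do in Martin's auxiliary game [12].

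The obstacle is that the copies are identical, so the machine cannot force either player to use a particular one. Section 4 overcomes this with a cut-and-choose protocol.

Finkel [9] proved a related equivalence between 0♯ and the determinacy of games specified by nondeterministic counter automata. There, every run has its own counters. A thread in a proof ranges over finitely many formulas and has no such storage.

## 2. Preliminaries

### The proof system

Formulas are built from literals p, p^⊥, variables, and the units 1, ⊥, 0, ⊤, using ⊗, ⅋, ⊕, &, μX and νX. A sequent is a finite multiset of occurrences of closed formulas. The axioms are ⊢ p, p^⊥ and ⊢ 1 and ⊢ Γ, ⊤. The other rules are:

| Conclusion | Premises |
|---|---|
| Γ, ⊥ | Γ |
| Γ, A ⅋ B | Γ, A, B |
| Γ, Δ, A ⊗ B | Γ, A and Δ, B |
| Γ, A & B | Γ, A and Γ, B |
| Γ, A₀ ⊕ A₁ | Γ, Aᵢ for one i |
| Γ, σX.A, where σ is μ or ν | Γ, A[σX.A/X] |

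The last rule *unfolds X*. Each rule instance records which occurrences in the premises descend from which occurrences in the conclusion. A *thread* is a sequence of successive descendants along a branch.

Take the bound variables of the end-sequent to be distinct. Say that Y *encloses* X if the binder of X lies in the scope of the binder of Y there. A thread is *good* if it unfolds some ν-variable X infinitely often, and unfolds the variables enclosing X only finitely often. This is the usual condition that the outermost fixed point unfolded infinitely often is a ν. It depends only on a tail of the thread.

A *proof* is a possibly infinite derivation with a good thread on every infinite branch. Adding cut and general identity axioms does not change the provable sequents [1].

In the *search game* for Γ, Prover chooses a rule instance concluding the current sequent, and Denier chooses one of its premises. A player who cannot move loses. Prover wins an infinite play if and only if it has a good thread.

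Proofs are exactly Prover's winning strategies. Call Γ *refutable* if Denier has a winning strategy. Prover's winning condition is Σ¹₁, uniformly in Γ. Hence provability is Σ¹₃, Denier's winning strategies form a Π¹₁ set, and refutability is Σ¹₂.

### Phase semantics

A phase space [10] is a commutative monoid M with a subset ⫫. For U ⊆ M, put U^⊥ = {m : mU ⊆ ⫫}. Sets of this form are *facts*. They form a complete lattice in which meets are intersections. A *model* assigns a fact to each atom, and interprets the connectives by

- F ⊗ G = (FG)^⊥⊥ and F ⅋ G = (F^⊥ G^⊥)^⊥;
- F ⊕ G = (F ∪ G)^⊥⊥ and F & G = F ∩ G.

The units ⊥, 1, ⊤, 0 denote ⫫, ⫫^⊥, M, M^⊥. The binders μ and ν denote least and greatest fixed points in the lattice of all facts.

A sequent is *true* if the monoid unit belongs to the ⅋ of its formulas. The axioms are true, the rules preserve truth, and ⅋ distributes over arbitrary intersections of facts.

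### Results from descriptive set theory

We use the following classical results. See [14] where no other reference is given. Games with natural-number moves are coded as games on bits in the usual way, which preserves Σ¹₁ winning conditions.

**(D1) Kleene–Brouwer normal form.** Given an index of a Σ¹₁ set S ⊆ 2^ω, one can compute for each finite binary string s a linear order ⊲_s on {0, …, |s|} with greatest element 0. These orders extend one another as s grows. A sequence x belongs to S if and only if the union ⊲_x of the orders along x is ill-founded.

**(D2)** Borel games are determined [13]. For countable ξ, the well-orders of ω of type less than ξ form a Borel set.

**(D3) Martin–Harrington.** If 0♯ exists, every Σ¹₁ game is determined [12]. Conversely, there is a specific Σ¹₁ set S♯ such that, provably in ZFC, determinacy of 𝒢(S♯) implies that 0♯ exists [11] (see also [9]). In L, 0♯ does not exist.

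**(D4) Kondô–Addison.** Every nonempty Π¹₁ set of reals has a Δ¹₂ member. Every Σ¹₂ set of reals is the one-to-one projection of a Π¹₁ set, uniformly in the index.

**(D5) Davis [6].** Let W ⊆ 2^ω. Two players alternate, one playing finite binary strings and the other single bits. The bit player wins if the concatenation is outside W. The bit player has a winning strategy if and only if W is countable.

**(D6) Gödel–Addison.** The set 2^ω ∩ L is Σ¹₂. If V = L, there is a well-order ≤_L of 2^ω of type ω₁ such that Σ¹₂ is closed under the quantifier ∀z′ ≤_L z.

**(D7) Shoenfield.** Π¹₂ sentences are absolute between V, L and set-forcing extensions.

## 3. Ordinal labels and validity

A *labelled formula* has an ordinal attached to each ν. We leave μ unlabelled. The calculus K_α uses labels at most α. It has the axioms and rules above, except that the ν-rule becomes:

> infer Γ, ν^β X.A from the premises Γ, A[ν^γ X.A / X], for all γ < β.

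Its derivations must be well-founded. Write Γ^α for Γ with every ν labelled α. We say that K_α *derives* an unlabelled sequent Γ if it derives Γ^α.

We will use the following observation about branches starting from Γ^α.

> **(∗)** Suppose a thread unfolds a ν-variable X. If the thread has unfolded X before, and has unfolded no variable enclosing X since it last did so, then the current label is the ordinal γ chosen on that last occasion. Otherwise the label is α.

Indeed, unfolding X substitutes the γ-labelled formula for X throughout its body. The thread leaves the scope of this substitution only by unfolding X again or by unfolding an enclosing variable. In the latter case, the next binder of X that it meets is a fresh copy, labelled α.

**Lemma 5.** For every α, K_α derives every valid sequent.

*Proof.* We use Okada's syntactic model [16], as in [7, 8]. Let M be the monoid of finite multisets of closed labelled formulas, and let ⫫ be the set of sequents derivable in K_α. For a closed labelled formula C, let

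[C] = {C}^⊥ = {Δ : K_α derives Δ, C}.

This is a fact, and F ⊆ [C] holds if and only if C ∈ F^⊥. Interpret each atom p by [p].

We claim that for every unlabelled formula A(X₁, …, Xₙ), all closed labelled formulas Cᵢ, and all facts Fᵢ ⊆ [Cᵢ],

⟦A⟧(F₁, …, Fₙ) ⊆ [A^α(C₁, …, Cₙ)].

The proof is by induction on A. We suppress the parameters.

The cases of variables and atoms are immediate. Since p^⊥ ∈ [p], we have [p]^⊥ ⊆ [p^⊥]. The cases 1, ⊥ and ⊤ follow from their rules, and 0 denotes the least fact.

Suppose F ⊆ [C] and G ⊆ [D]. The rules give

FG ⊆ [C ⊗ D],  F ∪ G ⊆ [C ⊕ D],  F ∩ G ⊆ [C & D].

The right-hand sides are facts, so these inclusions settle ⊗, ⊕ and &. If Δ ∈ F ⅋ G, then Δ, C, D is derivable, because C ∈ F^⊥ and D ∈ G^⊥. Hence Δ ∈ [C ⅋ D].

For A = μX.B, put D = A^α. The induction hypothesis and the μ-rule give

⟦B⟧([D]) ⊆ [B^α(D)] ⊆ [D].

So [D] contains the least fixed point.

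For A = νX.B, put F = ⟦A⟧ and D_β = ν^β X.B^α. We show F ⊆ [D_β] by induction on β ≤ α. For each γ < β, the two induction hypotheses give

F = ⟦B⟧(F) ⊆ [B^α(D_γ)].

The ν^β-rule then gives F ⊆ [D_β]. This proves the claim.

Now let A₁, …, Aₙ be valid. Truth in this model means that ⟦A₁⟧^⊥ ⋯ ⟦Aₙ⟧^⊥ ⊆ ⫫. The claim gives Aᵢ^α ∈ ⟦Aᵢ⟧^⊥, so A₁^α, …, Aₙ^α is derivable. ∎

The next two lemmas adapt the signature method of the modal μ-calculus [15, 17]. Neither uses determinacy.

**Lemma 6.** Every invalid sequent is refutable.

*Proof.* Fix a model in which Γ is false. Interpret ν^β X.A as the approximant

F_β = ⋂_{γ<β} ⟦A⟧(F_γ).

If κ is an infinite cardinal exceeding the number of facts, then F_κ is the greatest fixed point. So Γ^κ is false.

Denier maintains a false labelling of the current sequent. When Prover unfolds ν^β X.A, distributivity of ⅋ over intersections provides some γ < β for which the labelled premise is false. She records that label. At any other rule she chooses a false premise.

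The play never reaches an axiom. By (∗), a good thread would give an infinite descending sequence of ordinals. Thus Denier wins. ∎

**Lemma 7.** If Γ is refutable and α ≥ δ¹₂, then K_α does not derive Γ.

*Proof.* By (D4), Denier has a Δ¹₂ winning strategy τ.

For each ν-variable X, consider the finite plays consistent with τ that end with Prover unfolding X. For two such plays, put v <_X u if v properly extends u and a thread leads from the last principal occurrence of u to that of v without unfolding a variable enclosing X.

An infinite <_X-descending sequence would give a play consistent with τ that has a good thread. So <_X is well-founded. It is computable in τ, so its rank function ρ_X takes τ-computable ordinals as values. These are all below δ¹₂.

Suppose Γ^α has a derivation. Walk upwards through it, treating its rules, with labels erased, as Prover's moves. At a rule other than ν, take the premise chosen by τ. At a ν^β-rule for X, let u be the play so far and take the premise with index ρ_X(u).

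This premise exists. By (∗), either β = α, or β = ρ_X(u′) for some u′ with u <_X u′. In both cases ρ_X(u) < β.

Since τ is winning, the walk never reaches an axiom. It is therefore infinite, contradicting the well-foundedness of the derivation. ∎

The three lemmas together give the following.

**Proposition 8.** For α ≥ δ¹₂, the following are equivalent: Γ is valid; K_α derives Γ; Γ is not refutable. In particular, validity is Π¹₂ and every provable sequent is valid.

## 4. Tracking an order with indistinguishable tokens

Let ⊲ be a linear order on ω with greatest element 0. It is revealed gradually: in round m ≥ 1, the players learn its restriction to {0, …, m}. Let k_m be the position of m in this restriction, counting from the bottom and starting at 1. Then 1 ≤ k_m ≤ m.

The players build a tree of *tokens*, starting with the root token 0. In round m, Prover offers distinct existing tokens, one at a time. Denier accepts or declines each offer. If she declines k_m offers, she loses. When she accepts a token, a new token m is created as its child, and the round ends.

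These rules use only the number k_m. They never require a particular token to be offered or accepted.

**Lemma 9.**

- (a) Denier has a strategy that always accepts one of the k_m offers and ensures that, if ⊲ is well-founded, the tree has no infinite branch.
- (b) Prover has a strategy ensuring that, if all rounds are completed and ⊲ is ill-founded, the tree has an infinite branch.

Both strategies use only the information revealed so far.

*Proof.* (a) Denier accepts the first offered token i with m ⊲ i. Exactly k_m − 1 existing tokens lie ⊲-below m, so one of any k_m distinct offers qualifies. Every child is then ⊲-below its parent, so an infinite branch would be a ⊲-descending sequence.

(b) Prover maintains his own linear order ≺ on the tokens. In round m he offers the k_m lowest tokens, in increasing order. He inserts the new token immediately below its parent. Thus the position j_m of m in ({0, …, m}, ≺) satisfies

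j_m ≤ k_m.

Suppose all rounds are completed and the tree has no infinite branch. We show that ⊲ is well-founded.

*First, ≺ is a well-order.* By induction on rounds, the subtree rooted at any token u is a ≺-interval. This interval consists of the subtrees of the children of u, in order of birth, followed by u. A sum of at most ω well-orders, followed by a point, is a well-order. Induction on the well-founded tree therefore shows that every subtree, including the whole tree, is well-ordered by ≺.

*Second, ⊲ embeds into ≺.* Let

h_m : ({0, …, m}, ⊲) → ({0, …, m}, ≺)

be the unique order isomorphism. We claim that h_m(i) ⪯ h_{m−1}(i) for every i ∈ {0, …, m−1}. Let r be the ⊲-position of i before round m. This is also the ≺-position of h_{m−1}(i) before that round.

- If r ≥ k_m, then also r ≥ j_m. Both elements move to position r + 1, so h_m(i) = h_{m−1}(i).
- If r < k_m, then i stays at position r, while h_{m−1}(i) is now at position r or r + 1. So h_m(i) ⪯ h_{m−1}(i).

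Since ≺ is a well-order, for each i the sequence h_m(i) is eventually constant. Call its limit h(i). If i ⊲ i′, then h_m(i) ≺ h_m(i′) for all large m, so h(i) ≺ h(i′). Hence ⊲ is well-founded. ∎

## 5. Encoding analytic games

Fix a Σ¹₁ set S and the orders ⊲_s from (D1). For a nonempty string s, let k(s) be the position of |s| in ⊲_s. The function k is computable.

### Tokens

Take distinct atoms a, b, e, yes, no, ok, and define

**N = νX. μY. a^⊥ ⊗ ( e ⊕ ( (yes ⅋ Y ⅋ X) & (no ⅋ (b^⊥ ⊗ (ok ⅋ Y))) ) ).**

Let T be the μ-formula obtained by unfolding N. Then T unfolds to R, where

- R = a^⊥ ⊗ (e ⊕ H),
- H = (yes ⅋ T ⅋ N) & (no ⅋ P),
- P = b^⊥ ⊗ (ok ⅋ T).

Call R, e ⊕ H, H and P the *token formulas*. An occurrence of R is a *ready* token, and an occurrence of P is a *parked* token.

The key a unlocks a ready token so that it can be offered. At H, Denier accepts or declines it. If she accepts, T continues the old token and N starts its child. If she declines, the token is parked until the key b restores it. The summand e serves only to erase tokens during zero tests.

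### The controller

We use finite counter programs with the instructions in the table below. Each counter c is a fresh atom, and its value is the number of copies of that atom. Put

Z_c = μZ. ( 1 ⊕ (a ⅋ (e^⊥ ⊗ Z)) ⊕ (b ⅋ (ok^⊥ ⊗ Z)) ⊕ ⨁_{d≠c} (d^⊥ ⊗ Z) ),

where d ranges over the other counters. The treatment of counters follows [4, 5].

| Instruction at state q | Unfolding of C_q |
|---|---|
| Increment c and go to q′ | c ⅋ C_{q′} |
| If c > 0, decrement it and go to q′; otherwise go to q″ | (c^⊥ ⊗ C_{q′}) ⊕ (Z_c & C_{q″}) |
| Prover chooses q′ or q″ | C_{q′} ⊕ C_{q″} |
| Denier chooses q′ or q″ | C_{q′} & C_{q″} |
| *Offer*: go to q′ if accepted, q″ if declined | a ⅋ ((yes^⊥ ⊗ C_{q′}) ⊕ (no^⊥ ⊗ C_{q″})) |
| *Restore* and go to q′ | b ⅋ (ok^⊥ ⊗ C_{q′}) |
| *Win* | ⊤ |

These equations are realised by nested μ-formulas. For a set V of states, let F(q, V) be the variable X_q if q ∈ V. Otherwise let it be μX_q.B, where B is the table entry for q with each C_t replaced by F(t, V ∪ {q}).

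Let C_{q₀} = F(q₀, ∅) for the initial state q₀. Every closed formula μX_q.B reached from C_{q₀} unfolds as in the table. We write C_q for any such formula.

The program for S stores a code of a string s, initially empty, and repeats the following round.

1. Obtain a bit from Prover if |s| is even, and from Denier otherwise. Append it to s.
2. Compute k(s).
3. Execute *Offer* until an offer is accepted. If k(s) offers have been declined, execute *Win*.
4. Execute *Restore* once for each offer declined in this round.

Counter machines compute all computable functions, so this program can be obtained effectively from an index of S. By inserting dummy tests, we may assume that no cycle of states consists only of increments. Define

**Γ_S = C_{q₀}, N.**

Its only ν is the one in N. Thus a thread is good exactly when it unfolds N infinitely often.

### Side branches

**Lemma 10.**

- (i) A sequent consisting of token formulas and literals other than e^⊥ is refutable, unless it is an identity axiom.
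- (ii) Let Δ consist of counter atoms and copies of R and P. Then Z_c, Δ has a finite proof if c does not occur in Δ, and is refutable otherwise.

*Proof.* Use the phase space (ℤ, +) with ⫫ = (−∞, 0]. Its facts are ∅, ℤ and the intervals (−∞, k]. Identify them with −∞, +∞ and k. Then ⊕ is maximum, & is minimum, and 1 and ⊥ have value 0. On finite values, ⊗ and ⅋ are addition and negation changes the sign. A sequent is true exactly when its value is at least 0.

Give e a value w ∈ {0, −1}, and give a, b, yes, no, ok the value 0. The body of μY in N evaluates to

max(w, min(Y ⅋ X, Y)).

For every value of X, its least fixed point in Y is w. Hence N, T, R, P and e ⊕ H have value w, and H has value 2w.

(i) A sequent containing only literals is either an identity axiom or the conclusion of no rule. If it contains a token formula, take w = −1 and give the counters value 0. Every token formula has negative value, and every permitted literal has value at most 0. So the sequent is false, and Lemma 6 applies.

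(ii) Suppose c occurs in Δ. Give c the value −1 and all other atoms the value 0. Then R and P have value 0. So does Z_c, which is the least fixed point of Z ↦ max(0, Z). The sequent is false, and Lemma 6 applies.

Suppose c does not occur. Reading upwards, unfold Z_c repeatedly and use its summands as follows.

- The summand d^⊥ ⊗ Z removes a copy of d.
- The summand b ⅋ (ok^⊥ ⊗ Z) unlocks a P and consumes the resulting ok, leaving an R.
- The summand a ⅋ (e^⊥ ⊗ Z) unlocks an R. Choosing e in e ⊕ H and consuming it removes the token.

When Δ is exhausted, choose the summand 1. ∎

### The main line of play

Call the ⅋-, μ- and ν-steps *silent*. Any sequent reachable from Γ_S admits only finitely many consecutive silent steps. Applying them exhaustively gives its *normal form*. For example, N and T both have normal form R.

We can follow an arbitrary play through its normal forms. A silent step leaves the normal form unchanged. Any other step induces an instance of the same rule on the normal form, and corresponding premises have the same normal forms. Every infinite play has infinitely many non-silent steps. Finally, silent steps preserve values in every model, so by Proposition 8 a sequent is refutable if and only if its normal form is.

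A *control formula* is a non-literal descendant of C_{q₀} reached without entering any Z_c. Call a sequent *main* if its normal form consists of exactly one control formula, some positive atoms and some token formulas. The sequent Γ_S is main.

Every tensor that can be principal in a main sequent has the form p^⊥ ⊗ B with p ≠ e. Call a step on it *proper* if its left premise is exactly p^⊥, p.

**Lemma 11.** Every improper tensor step from a main sequent has a refutable premise.

*Proof.* Suppose the tensor is the control formula, or the control formula is sent to the right premise. Then the left premise consists of p^⊥, positive atoms and token formulas. It is not an axiom, so Lemma 10(i) applies.

Otherwise the tensor is R or P, and the control formula is sent to the left. The normal form of the right premise then consists of positive atoms and at least one token formula. Again Lemma 10(i) applies. ∎

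Say that Prover is *stuck* if his only non-silent moves, if any, are improper tensor steps.

Consider plays in which all tensor steps are proper and Denier always takes their right premise. A *configuration* is the normal form of a sequent C_q, Δ, where Δ consists of counter atoms and ready and parked tokens. From a configuration, play proceeds as follows.

- **Increments and choices.** These act as specified in the table. A token can be principal in a proper step only when a or b is present. These keys are produced only by *Offer* and *Restore*.

- **Tests.** If Prover chooses the first summand, he must consume a copy of c, and he is stuck if there is none. If he chooses the second, Denier may continue to q″ or challenge him by moving to Z_c, Δ. By Lemma 10(ii), she can win the challenge if the counter is nonzero, and he can win it otherwise.

- ***Offer*.** One a is produced, and the controller cannot reach its next state without a yes or a no. So Prover must spend a on a ready token of his choice. If he then chooses e, no reply is produced and he becomes stuck. If he chooses H, Denier chooses between the normal forms yes, R, R and no, P. Prover must then consume the reply using the matching summand of the controller. He may select that summand before the reply is known, but a wrong guess leaves him stuck.

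- ***Restore*.** One b is produced. Prover must spend it on a parked token, obtaining ok, R, and then consume ok.

- ***Win*.** Prover can apply the ⊤-axiom. No other main sequent is an axiom.

Each instruction takes finitely many steps. Each completed instruction leads to the configuration for the next state, with all of its keys and replies consumed.

A declined token remains parked until step 4 of the round, so the offers within a round are distinct. Step 4 makes all tokens ready again. Thus the program implements the protocol of Section 4.

If all rounds are completed, the players have produced a sequence x ∈ 2^ω and a token tree for the order ⊲_x. After its initial unfolding, a thread from N passes through N again exactly when it moves from a token to a newly created child. Therefore:

> **(†)** A play that completes all rounds has a good thread if and only if its token tree has an infinite branch.

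### Proof of Theorem 1

For each player we specify a *policy*, which determines all of that player's moves except the choice of bits in step 1.

*Prover's policy.* He performs silent steps immediately, makes only proper tensor steps, and answers tests truthfully. At *Offer* he selects a token as in Lemma 9(b), chooses H, and waits for the reply. If a zero test is challenged, he follows the finite proof from Lemma 10(ii).

By Lemma 9(b), (D1) and (†), this policy has the following property.

> **(P)** Either Prover wins after finitely many steps, or all rounds are completed. In the latter case he wins if x ∈ S.

*Denier's policy.* After an improper tensor step or a false claim that a counter is zero, she moves to a refutable premise and follows a winning strategy there. Such a premise exists by Lemmas 11 and 10(ii). Otherwise she takes the right premise of every tensor, does not challenge tests, and answers offers as in Lemma 9(a). In particular, *Win* is never reached.

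By Lemma 9(a), (D1) and (†), this policy has the following property.

> **(D)** Denier wins every play that does not complete all rounds. If all rounds are completed, she wins if x ∉ S.

If I has a winning strategy in 𝒢(S), Prover uses it for his bits and otherwise follows his policy. By (P), he wins the search game.

Conversely, suppose Prover has a winning strategy. Player I runs it against Denier's policy, supplies II's bits as Denier's bits, and copies Prover's bits. Prover wins every such simulated play. By (D), all rounds are completed and x ∈ S. This is a winning strategy for I.

Exchanging the players in these two arguments shows that Γ_S is refutable if and only if II has a winning strategy. Proposition 8 turns this into the assertion about validity.

Finally, the search game of any sequent is a Σ¹₁ game, uniformly in the sequent. This gives the reduction in the other direction. ∎

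## 6. Complexity and completeness

### Proof of Theorem 2

**Π¹₂-hardness.** Let Q = {n : ∀z ∈ 2^ω ψ(n, z)} be Π¹₂-complete, with ψ in Σ¹₁. Let Sₙ be the set of plays in which the sequence z of II's bits satisfies ψ(n, z).

If n ∈ Q, then I wins every play. Otherwise II wins by playing a counterexample. By Theorem 1,

n ∈ Q ⇔ Γ_{Sₙ} is provable ⇔ Γ_{Sₙ} is valid.  (1)

**Part (a).** If 0♯ exists, every search game is determined by (D3). So provability coincides with non-refutability, which is Π¹₂.

**Part (b).** Suppose 0♯ does not exist. By (D3), there is a Σ¹₁ set S for which 𝒢(S) is undetermined. Let ⊲_x be its normal form from (D1).

Let Q be Σ¹₂-complete. By (D1), there are linear orders ⊏_{n,z} on ω, uniformly computable in n and z, such that

n ∈ Q ⇔ ⊏_{n,z} is a well-order for some z.

Define

Sₙ = S ∪ {x : for some z, the order ⊏_{n,z} embeds into ⊲_x}.

These sets are Σ¹₁, uniformly in n.

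Suppose n ∉ Q. Then every ⊏_{n,z} is ill-founded, and so is every order into which it embeds. Hence Sₙ = S, and I has no winning strategy in 𝒢(Sₙ).

Suppose n ∈ Q. Let ξ be the least order type of a well-ordered ⊏_{n,z}. The complement of Sₙ is

{x : ⊲_x is a well-order of type less than ξ}.

By (D2), this set is Borel and 𝒢(Sₙ) is determined. Since S ⊆ Sₙ, a winning strategy for II in 𝒢(Sₙ) would also win 𝒢(S), which is impossible. So I has a winning strategy.

By Theorem 1, the map n ↦ Γ_{Sₙ} reduces Q to provability.

**Part (c).** We first prove the following in ZFC.

> **(‡)** From an index of a Σ¹₂ set W ⊆ 2^ω one can compute a sequent that is provable if and only if W is countable.

By (D4), W is the one-to-one projection of a Π¹₁ set W′. By pairing, we regard W′ as a subset of 2^ω. In the game (D5) for W′, the bit player has a Σ¹₁ winning condition. That player has a winning strategy exactly when W′, equivalently W, is countable. Make the bit player I by adding a dummy first move, and apply Theorem 1. This proves (‡).

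Now assume V = L. Let Q = {n : ∃z ¬ψ(n, z)} be Σ¹₃-complete, with ψ in Σ¹₂. By (D6), the sets

Wₙ = {z : ∀z′ ≤_L z ψ(n, z′)}

are uniformly Σ¹₂. If n ∈ Q, then Wₙ is a proper initial segment of an order of type ω₁, and so is countable. If n ∉ Q, then Wₙ = 2^ω.

By (‡), Q reduces to provability. Provability is always Σ¹₃, so it is Σ¹₃-complete. ∎

### Proof of Theorem 3

Validity is Π¹₂ by Proposition 8, and Π¹₂-hard by (1). Proposition 8 also shows that K_α derives exactly the valid sequents when α ≥ δ¹₂.

Suppose α < δ¹₂. Code the labels using a Δ¹₂ well-order w of type α + 1. Derivability in K_α is the least fixed point of a positive operator that is arithmetical in w. It is therefore Π¹₁ in w, and hence Δ¹₂. So it cannot coincide with validity, which is Π¹₂-complete. ∎

By Lemma 5, it follows that for every α < δ¹₂ the calculus K_α derives some invalid sequent.

### Proof of Theorem 4

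Soundness is part of Proposition 8. If 0♯ exists, every search game is determined. A valid sequent is not refutable, so it is then provable.

For the first specific sequent, take Γ_{S♯}. In L the game 𝒢(S♯) is undetermined, so Γ_{S♯} is valid in L by Theorem 1. Validity is Π¹₂, so by (D7) the sequent is valid in V.

If Γ_{S♯} is provable, then 𝒢(S♯) is determined, and 0♯ exists by (D3). If 0♯ exists, the sequent is provable by the first paragraph. In particular, completeness of μMALL^∞ implies that 0♯ exists.

For the second sequent, apply (‡) to the Σ¹₂ set 2^ω ∩ L. The resulting sequent is provable exactly when there are only countably many constructible reals. It is unprovable in L. It is provable in any forcing extension in which ω₁^L is countable. It is valid in such an extension by soundness, and hence valid in V by (D7). If ZFC is consistent, these two models show that ZFC does not decide whether the sequent is provable. ∎
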